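\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\BR}{\overline{\mathcal B}}
\newcommand{\Rb}{\overline R}
\newcommand{\Cten}{{\cal C}_{10}}
\newcommand{\Rem}{{\cal R}^{ee}_{\mu\mu}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\title{\bf\boldmath Narrowing the Window for New Physics in $B^0_{s,d}\to e^+e^-$ with $K\to e\nu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Flavour-universal (pseudo)-scalar interactions were found in 2017 to allow a $B^0_s\to e^+e^-$ branching ratio of up to $1.4\times10^{-8}$. LHCb has since set a limit of $1.12\times10^{-8}$. We embed this scenario in an $SU(2)_L$-invariant theory, where it is tied to $K\to e\nu$ by a coefficient free of decay constants. If the flavour-changing couplings, with their CKM and quark-mass factors removed, do not exceed the flavour-blind one, we find $\BR(B_s\to e^+e^-)\le1.1\times10^{-9}$ and $\BR(B_d\to e^+e^-)\le3.0\times10^{-11}$ for real couplings. Electric dipole moment searches extend these bounds to arbitrary CP-violating phases, giving $1.8\times10^{-9}$ and $4.8\times10^{-11}$. With Minimal Flavour Violation for quarks and the other assumptions of the 2017 benchmark, the $B_s$ bound drops to $2.0\times10^{-10}$. A second solution at $(5.6$--$9.4)\times10^{-9}$ survives only if the flavour-blind coupling is suppressed. From lepton universality alone, we also derive a sum rule for the electron, muon and tau modes that holds for arbitrary complex Wilson coefficients.
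\end{abstract}

\section{Introduction}

The decay $B^0_s\to e^+e^-$ is a null test of the Standard Model (SM). Helicity suppression keeps its branching ratio below $10^{-13}$, whereas scalar and pseudoscalar interactions from New Physics (NP) need not share this suppression.

Fleischer, Jaarsma and Tetlalmatzi-Xolocotzi \cite{FJT} asked how large the rate can be if the Wilson coefficients are independent of the lepton and light-quark flavours. For real coefficients and an SM-like axial-vector coupling, they inferred from $B^0_s\to\mu^+\mu^-$ that
\begin{equation}\label{old}
\BR(B_s\to e^+e^-)\le1.4\times10^{-8},\qquad \BR(B_d\to e^+e^-)\le4.0\times10^{-10}.
\end{equation}
The ratio $\Rem\equiv\BR(B_s\to e^+e^-)/\BR(B_s\to\mu^+\mu^-)$ could reach $4.8$. A subsequent LHCb search \cite{LHCbee} gave, at 95\% C.L.,
\begin{equation}\label{direct}
\BR(B_s\to e^+e^-)<1.12\times10^{-8},\qquad \BR(B_d\to e^+e^-)<3.0\times10^{-9},
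\end{equation}
which removes only the top of the range (\ref{old}). Black, Plascencia and Tetlalmatzi-Xolocotzi \cite{BPT} showed that a two-Higgs-doublet model can saturate the $B_s$ limit. CP-violating (pseudo)-scalar coefficients were studied in Refs.~\cite{FGJT,FMRV}.

The question addressed here is whether existing data on other processes say more. If the NP is heavy, it couples to left-handed doublets and therefore also generates charged currents. The sensitivity of $K\to e\nu$ to scalar currents is well known \cite{Shanker,MPP}. The closest analysis is that of Filipuzzi and Isidori \cite{FI}, who considered the flavour-blind part of the operator used below, with lepton couplings built from Yukawa matrices. We also use the known sensitivity of molecular electric dipole moment (EDM) searches to scalar electron--quark couplings \cite{Barr,CRM}. To our knowledge, these ingredients have not been combined into bounds on $B^0_{s,d}\to e^+e^-$.

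Such bounds require a hypothesis relating flavour-changing to flavour-conserving couplings. We express it through a single ratio $r$. For $r\le1$, our $B_s$ bounds lie a factor of 6 to 56 below the direct limit. We also show that a condition on $r$ cannot be dispensed with, and give the results that hold without it.

Section~\ref{sec:theo} sets up the framework, and Section~\ref{sec:K} derives the constraints from light mesons and EDMs. We apply them to the muon, electron and tau modes in Sections~\ref{sec:mu}, \ref{sec:e} and \ref{sec:tau}, and conclude in Section~\ref{sec:concl}.

\section{Theoretical Framework}\label{sec:theo}
\subsection{Low-Energy Effective Hamiltonian}

In the conventions of Ref.~\cite{FJT}, the decays $\bar B^0_q\to\ell^+\ell^-$ ($q=d,s$) follow from
\begin{equation}\label{Heff}
{\cal H}_{\rm eff}=-N\,V_{tq}^*V_{tb}\sum_{i=10,S,P}\left(C_iO_i+C_i'O_i'\right),\qquad N\equiv\frac{G_{\rm F}\alpha}{\sqrt2\pi},
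\end{equation}
with
\[
O_{10}=(\bar q\gamma_\mu P_Lb)(\bar\ell\gamma^\mu\gamma_5\ell),\quad
O_S=m_b(\bar qP_Rb)(\bar\ell\ell),\quad
O_P=m_b(\bar qP_Rb)(\bar\ell\gamma_5\ell).
\]
The primed operators have $P_L\leftrightarrow P_R$. We take the coefficients to be lepton universal but complex, and define $\Cten\equiv(C_{10}-C_{10}')/C_{10}^{\rm SM}$ and
\begin{equation}\label{hats}
(\hat P,\hat S)\equiv\frac{M_{B_q}^2}{2m_\mu C_{10}^{\rm SM}}\,\frac{m_b}{m_b+m_q}\,\left(C_P'-C_P,\;C_S-C_S'\right).
\end{equation}
The pseudoscalar and scalar amplitudes, normalized to the SM, are then
\begin{equation}\label{PS}
P_{\ell\ell}=\Cten-\frac{m_\mu}{m_\ell}\hat P,\qquad
S_{\ell\ell}=\beta_\ell\frac{m_\mu}{m_\ell}\hat S,\qquad
\beta_\ell^2=1-\frac{4m_\ell^2}{M_{B_q}^2}.
\end{equation}
Unless stated otherwise, $q=s$.

\subsection{Decay Observables}

The time-integrated branching ratio divided by its SM value is \cite{DeBruyn,BFGK}
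\begin{equation}\label{norm}
\Rb_{\ell\ell}=\|(P_{\ell\ell},S_{\ell\ell})\|^2,\quad
\|(P,S)\|^2\equiv\frac{|P|^2+|S|^2+y_s\Re[e^{-i\phi_s^{\rm NP}}(P^2-S^2)]}{1+y_s}.
\end{equation}
Here $y_s=\Delta\Gamma_s/(2\Gamma_s)$, and $\phi_s^{\rm NP}$ is the NP mixing phase. For $B_d$ we set $y_d=0$. The expression (\ref{norm}) is a real quadratic form satisfying
\begin{equation}\label{equiv}
\kappa\left(|P|^2+|S|^2\right)\le\|(P,S)\|^2\le|P|^2+|S|^2,\qquad\kappa\equiv\frac{1-y_s}{1+y_s}.
\end{equation}
It therefore defines a norm, to which the triangle inequality applies.

For the electron mode we introduce $\epsilon\equiv m_e/m_\mu$ and
\begin{equation}\label{rho}
\rho\equiv\epsilon^2\,\Rb_{ee}=\|(\epsilon\,\Cten-\hat P,\hat S)\|^2=\frac{\BR(B_s\to e^+e^-)}{\BR(B_s\to\mu^+\mu^-)_{\rm SM}},
\end{equation}
so that $\Rem=\rho/\Rb_{\mu\mu}$. Except in Section~\ref{sec:tau}, we set $\beta_e=\beta_\mu=1$, which affects the rates at the $0.2\%$ level.

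\subsection{Scenario for the New Physics Analysis}\label{sec:scen}

At dimension six, $O_{S,P}^{(\prime)}$ all descend from one gauge-invariant operator \cite{AGMC}:
\begin{equation}\label{Lag}
{\cal L}=\sum_{\ell,i,j}X_{ij}\Bigl[(\bar\ell P_L\ell)(\bar d_iP_Rd_j)+(\bar\ell P_L\nu_\ell)\sum_kV_{ki}\,(\bar u_kP_Rd_j)\Bigr]+{\rm h.c.}
\end{equation}
The indices $i,j$ run over $d,s,b$. We consider
\begin{equation}\label{X}
X_{ij}=g\left[a\,m_j\delta_{ij}+V_{ti}^*V_{tj}\left(z\,m_j+z'^*m_i\right)\right],\qquad
g\equiv\frac{4m_\mu NC_{10}^{\rm SM}}{M_{B_s}^2},
\end{equation}
with arbitrary complex $a$, $z$ and $z'$, defined at the electroweak scale. They do not run in QCD, since a quark mass times a scalar density is scale invariant.

The $b\to q$ transition receives a contribution from $X_{qb}$ and one from the conjugate of the $X_{bq}$ term. Comparison with Eq.~(\ref{Heff}) gives
\begin{equation}
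C_S=-C_P=\frac{g}{2N}\Bigl(z+\frac{m_q}{m_b}z'^*\Bigr),\qquad
C_S'=C_P'=\frac{g}{2N}\Bigl(z'+\frac{m_q}{m_b}z^*\Bigr).
\end{equation}
These coefficients are flavour universal up to terms of order $m_q/m_b$. With $\xi\equiv(m_b-m_q)/(m_b+m_q)$, Eq.~(\ref{hats}) becomes
\begin{equation}\label{map}
\hat P=\Re(z+z')+i\xi\,\Im(z+z'),\qquad \hat S=\xi\,\Re(z-z')+i\,\Im(z-z').
\end{equation}
For $B_d$ both expressions are multiplied by $M_{B_d}^2/M_{B_s}^2=0.968$. The map (\ref{map}) is invertible, so Eq.~(\ref{X}) covers the whole parameter plane of Ref.~\cite{FJT} and its complex extension.

The strength of the flavour-changing terms relative to the flavour-blind one is
\begin{equation}
r\equiv\frac{|z|+|z'|}{|a|}.
\end{equation}
Since $\xi<1$, Eq.~(\ref{map}) implies
\begin{equation}\label{size}
|\hat P|\le r|a|,\qquad |\hat P|^2+|\hat S|^2\le2\left(|z|^2+|z'|^2\right)\le2r^2|a|^2.
\end{equation}

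An important special case is Minimal Flavour Violation (MFV) in the quark sector \cite{MFV}, the usual reason for $b\to s$ and $b\to d$ coefficients to coincide. At first order in the down-type Yukawa matrix it gives $X=f(Y_uY_u^\dagger)Y_d$ for some function $f$. If $y_u^2$ and $y_c^2$ are neglected, this is Eq.~(\ref{X}) with
\begin{equation}\label{MFVcase}
z'=0,\qquad \frac za=\frac{f(y_t^2)-f(0)}{f(0)}.
\end{equation}
Below, ``MFV'' refers to Eq.~(\ref{MFVcase}), and the lepton couplings stay universal. The condition $r\le1$ then says that the top-Yukawa corrections do not exceed the leading term. If they arise only from perturbative loops, one expects $r\ll1$.

We neglect QED corrections to the NP amplitudes, and assume that other operators do not cancel the effects of Eq.~(\ref{Lag}) on the observables of Section~\ref{sec:K}. Our inputs are listed in Table~\ref{tab:in}. Measured rates and their SM predictions are varied within their separate $2\sigma$ ranges, so the bounds are not the outcome of a global fit.

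\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Parameter & Value & Reference\\ \hline\hline
$\alpha\,C_{10}^{\rm SM}$ & $-0.0318$ & \cite{FMRV}\\
$y_s$ & $0.062\pm0.004$ & \cite{FMRV}\\
$m_\mu/m_e,\ m_\mu/m_\tau$ & $206.77,\ 0.05946$ & \cite{PDG}\\
$M_{B_s},\ M_{B_d}$ & $5.367,\ 5.280$ GeV & \cite{PDG}\\
$M_K,\ M_\pi$ & $0.4937,\ 0.1396$ GeV & \cite{PDG}\\
$m_u/m_d,\ m_s/m_d,\ m_b/m_s$ & $0.465,\ 20,\ 54$ & \cite{FLAG}\\
$|V_{us}|,\ |V_{ts}|,\ |V_{td}|,\ |V_{ub}|$ & $0.225,\ 0.041,\ 0.0086,\ \le0.0043$ & \cite{PDG}\\
$\BR(B_s\to\mu^+\mu^-)_{\rm SM}$ & $(3.66\pm0.14)\times10^{-9}$ & \cite{BBS}\\
$\BR(B_d\to\mu^+\mu^-)_{\rm SM}$ & $(1.03\pm0.05)\times10^{-10}$ & \cite{BBS}\\ \hline
\end{tabular}
\caption{Numerical inputs.}\label{tab:in}
\end{table}

\section{\boldmath The Decays $K\to\ell\nu$ and $\pi\to\ell\nu$}\label{sec:K}
\subsection{Experimental Status}

For $M=K,\pi$, let $1+\delta_M$ be the ratio $\Gamma(M\to e\nu)/\Gamma(M\to\mu\nu)$ divided by its SM value. The measured ratios are $2.488(9)\times10^{-5}$ and $1.2327(23)\times10^{-4}$ \cite{PDG}. We use the predictions $2.477(1)\times10^{-5}$ and $1.2352(1)\times10^{-4}$ of Ref.~\cite{CR}, whose errors are much smaller (see Ref.~\cite{lattice} for a recent lattice calculation). This gives $\delta_K=0.0044\pm0.0037$ and $\delta_\pi=-0.0020\pm0.0019$, or
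\begin{equation}\label{deltas}
-0.003\le\delta_K\le0.012,\qquad-0.006\le\delta_\pi\le0.002.
\end{equation}

\subsection{Charged-Current Amplitudes}

By CKM unitarity, $\sum_iV_{ui}V_{ti}^*=0$, so $z$ drops out of the $d_j\to u$ current:
\begin{equation}
\sum_iV_{ui}X_{ij}=g\,m_jV_{uj}\,a_j,\qquad a_j=a+\zeta_jz'^*,\qquad
\zeta_j=\frac{V_{tj}}{m_jV_{uj}}\sum_iV_{ui}m_iV_{ti}^*.
\end{equation}
Adding the moduli of its terms bounds the last sum by $0.25\,m_s$. Hence $|\zeta_{d,s}|<0.05$, and
\begin{equation}\label{aj}
|a_j-a|\le0.05\,r|a|\qquad(j=d,s).
\end{equation}

The SM interaction is $-2\sqrt2G_{\rm F}V_{uj}(\bar u\gamma^\mu P_Ld_j)(\bar\ell\gamma_\mu P_L\nu)$. The axial Ward identity relates the two matrix elements that we need:
\begin{equation}
\langle0|\bar u\gamma^\mu P_Ld_j|M^-\rangle=-\frac i2f_Mp^\mu,\qquad
\langle0|\bar uP_Rd_j|M^-\rangle=-\frac i2\,\frac{f_MM_M^2}{m_j+m_u}.
\end{equation}
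Contracting $p^\mu$ with the lepton current gives $m_\ell\,\bar\ell P_L\nu$. The SM amplitude is thus multiplied by
\[
1-\frac{g\,a_j\,M_M^2}{2\sqrt2G_{\rm F}\,m_\ell}\,\frac{m_j}{m_j+m_u},
\]
in agreement with Ref.~\cite{FI}. Inserting $g$, we obtain
\begin{equation}\label{master}
1+\delta_M=\left|\frac{1+k_Ma_j}{1+\epsilon\,k_Ma_j}\right|^2,\qquad
k_M=\frac{\alpha|C_{10}^{\rm SM}|}{\pi}\,\frac{m_\mu}{m_e}\,\frac{M_M^2}{M_{B_s}^2}\,\frac{m_j}{m_j+m_u},
\end{equation}
where $j=s$ for the kaon and $j=d$ for the pion. No decay constant or CKM element enters $k_M$. Numerically,
\begin{equation}
k_K=1.73\times10^{-2},\qquad k_\pi=9.7\times10^{-4}.
\end{equation}

The muonic denominator in Eq.~(\ref{master}) amounts to rescaling $k_Ma_j$ by $(1-\epsilon)/(1+\epsilon k_Ma_j)$. The data require $|k_Ma_j|<2.1$, so this is less than a 2\% effect. It is $0.5\%$ for the solution that survives below, and is covered by our rounding. We may therefore use
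\begin{equation}\label{lin}
\delta_M=2k_M\Re a_j+k_M^2|a_j|^2.
\end{equation}

\subsection{Constraint on the CP-Violating Phase}

An imaginary $a$ would not interfere with the SM in Eq.~(\ref{lin}). However, the diagonal terms of Eq.~(\ref{Lag}) contain $-\frac12\Im X_{jj}\,(\bar d_jd_j)(\bar ei\gamma_5e)$. They induce the electron--nucleon interaction $-(G_{\rm F}/\sqrt2)\,C_{eN}(\bar\psi_N\psi_N)(\bar ei\gamma_5e)$, with
\begin{equation}
C_{eN}=\frac{g\,\sigma}{\sqrt2G_{\rm F}}\,\Im\!\left[a+\eta\,(z+z'^*)\right],\qquad
\sigma\equiv\sum_j\sigma_j,\qquad\eta\equiv\frac1\sigma\sum_j|V_{tj}|^2\sigma_j.
\end{equation}
Here $\sigma_j$ is the isoscalar nucleon matrix element of $m_j\bar d_jd_j$, and $|g|/(\sqrt2G_{\rm F})=7.4\times10^{-5}\,{\rm GeV}^{-1}$.

Rough values of the $\sigma_j$ suffice. Lattice results \cite{FLAG} correspond to $\sigma_d\approx30$--$40$ MeV and $\sigma_s\approx40$--$45$ MeV, of which we use only $\sigma_d+\sigma_s\ge50$ MeV. The heavy-quark relation $\sigma_b=\frac2{27}(m_N-\sigma_u-\sigma_d-\sigma_s)$ \cite{SVZ} gives about 62 MeV, and we allow 55--70 MeV. Thus $\sigma>0.1$ GeV and $0<\eta<0.59$.

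The joint fit to the HfF$^+$ and ThO measurements yields $|C_{eN}|<1.9\times10^{-9}$ at 90\% C.L.\ \cite{JILA}. The electron EDM is a free parameter in that fit, so loop contributions to it need not be calculated. We conclude that
\begin{equation}\label{edm}
\left|\Im\!\left[a+\eta\,(z+z'^*)\right]\right|<3\times10^{-4}.
\end{equation}
For $r\le1$ this gives $|\Im a|<0.59|a|+3\times10^{-4}$, whatever cancellations occur among $a$, $z$ and $z'$. Either $|a|<0.03$, in which case the bounds below hold trivially, or $|\Im a|\le0.6|a|$ and hence
\begin{equation}\label{cone}
|\Re a|\ge0.8\,|a|.
\end{equation}

\subsection{General Constraints on New Physics}

We treat two cases together: complex couplings with $r\le1$, and real couplings with $r\le3$. The second needs no EDM input. Put $c=0.75$ in the first case and $c=1-0.05r$ in the second. By Eqs.~(\ref{aj}) and (\ref{cone}), $\Re a_j$ has the sign of $\Re a$, and
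\begin{equation}
|\Re a_j|\ge c|a|\ge0.75|a|,\qquad|a_j|\le1.15|a|.
\end{equation}

If $\Re a>0$, Eq.~(\ref{lin}) gives $\delta_K\ge2k_Kc|a|$. Equation~(\ref{deltas}) then requires $|a|\le0.35/c$.

If $\Re a<0$, we have $\delta_M\le-1.5\,x_M+1.33\,x_M^2$ with $x_M\equiv k_M|a|$. Since $\delta_M\ge-0.006$, the interval $0.0041<x_M<1.1$ is forbidden for both mesons. For the kaon this leaves $|a|\le0.24$ or $|a|\ge63$. In the latter case, $|k_Ka_s|<2.1$ also gives $|a|<162$. But then $0.06<x_\pi<0.16$, which is forbidden. Hence $|a|\le0.24$.

For either sign we arrive at
\begin{equation}\label{abound}
|a|\le\frac{0.35}{c}.
\end{equation}
For real couplings with MFV we have $a_d=a_s=a$ for any $r$. The sign-reversed kaon amplitude, $a\approx-2/k_K$, would give $\delta_\pi\approx-0.2$ and is excluded. Equations~(\ref{deltas}) and (\ref{lin}) then yield
\begin{equation}\label{areal}
-0.09\le a\le0.35.
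\end{equation}

\section{\boldmath The Decay $B^0_s\to\mu^+\mu^-$}\label{sec:mu}
\subsection{Experimental Status}

The LHCb combination of Runs 1--3 is \cite{LHCb26}
\begin{equation}
\BR(B_s\to\mu^+\mu^-)=\left(3.25^{+0.26+0.13}_{-0.25-0.12}\right)\times10^{-9}.
\end{equation}
It assumes the SM value $+1$ for the width-difference observable ${\cal A}^{\mu\mu}_{\Delta\Gamma_s}$, which the lifetime data do not yet constrain. The Run~3 result rises by $9.2\%$ if $-1$ is assumed instead. We enlarge the upper end of the $2\sigma$ range by this amount:
\begin{equation}\label{Rmu}
2.7\times10^{-9}\le\BR(B_s\to\mu^+\mu^-)\le4.2\times10^{-9},\qquad0.72\le\Rb_{\mu\mu}\le1.16.
\end{equation}

\subsection{General Constraints on New Physics}

The observables of this decay cannot distinguish $(P_{\mu\mu},S_{\mu\mu})$ from its negative. The largest values in Eq.~(\ref{old}) come from the resulting mirror solution with $P_{\mu\mu}<0$. For $r\le1$, Eqs.~(\ref{size}) and (\ref{abound}) give
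\begin{equation}
|P_{\mu\mu}-\Cten|\le0.47.
\end{equation}
The mirror solution is thus excluded whenever $\Re\Cten>0.47$.

\subsection{New Physics Benchmark Scenario}\label{sec:bench}

Our benchmark is that of Ref.~\cite{FJT}, with real couplings, $\Cten=1$ and $\cos\phi_s^{\rm NP}=1$, realized through MFV. We place no restriction on $r$ for the moment. Then $\hat P=z$ and $\hat S=\xi z$, so that
\begin{equation}\label{Rbench}
\Rb_{\mu\mu}=(1-z)^2+wz^2,\qquad w\equiv\kappa\xi^2=0.82.
\end{equation}
Solving for $z$ gives the twofold solution familiar from Ref.~\cite{ANS}:
\begin{equation}
z=\frac{1\mp\sqrt{1-(1+w)(1-\Rb_{\mu\mu})}}{1+w}.
\end{equation}
With Eq.~(\ref{Rmu}), the two branches are
\begin{equation}\label{branches}
{\rm (I)}\quad-0.08\le z\le0.165,\qquad\qquad{\rm (II)}\quad0.93\le z\le1.18.
\end{equation}
By Eq.~(\ref{areal}), branch (II) needs $z/a\ge0.93/0.35$ or $z/a\le-0.93/0.09$. It is therefore excluded if
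\begin{equation}\label{window}
-10<z/a<2.6.
\end{equation}
On branch (I), ${\cal A}^{\mu\mu}_{\Delta\Gamma_s}=(P_{\mu\mu}^2-S_{\mu\mu}^2)/(P_{\mu\mu}^2+S_{\mu\mu}^2)$ is at least $0.93$.

\section{\boldmath The Decays $B^0_s\to e^+e^-$ and $B^0_d\to e^+e^-$}\label{sec:e}
\subsection{Range Allowed by Lepton Universality}

We first make no use of Subsection~\ref{sec:scen}. Equation~(\ref{PS}) gives
\[
(\epsilon\,\Cten-\hat P,\hat S)=(P_{\mu\mu},S_{\mu\mu})-(1-\epsilon)(\Cten,0).
\]
With $\Rb_{10}\equiv\|(\Cten,0)\|^2$, the triangle inequality yields
\begin{equation}\label{triangle}
\left|\Rb_{\mu\mu}^{1/2}-(1-\epsilon)\Rb_{10}^{1/2}\right|\le\sqrt\rho\le\Rb_{\mu\mu}^{1/2}+(1-\epsilon)\Rb_{10}^{1/2}.
\end{equation}
The ends are reached when $(P_{\mu\mu},S_{\mu\mu})$ is parallel or antiparallel to $(\Cten,0)$. All intermediate values occur, because the surface of fixed $\Rb_{\mu\mu}$ is connected. This extends the range of Ref.~\cite{FJT} to arbitrary phases and arbitrary $\Cten$. It also shows that a lower ceiling requires information beyond the muonic rate.

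\subsection{General Constraints on New Physics}

The light-meson data supply this information. Equations~(\ref{equiv}), (\ref{rho}), (\ref{size}) and (\ref{abound}) give
\begin{equation}\label{main}
\sqrt\rho\;\le\;\epsilon\,|\Cten|+\sqrt2\,r|a|\;\le\;0.01+0.495\,\frac rc,
\end{equation}
where we have allowed any $|\Cten|\le2$. For $B_d$ the last term is multiplied by $0.968$. We take the SM muonic branching ratios at their upper values, $3.94\times10^{-9}$ and $1.13\times10^{-10}$. For $r\le1$ and arbitrary CP-violating phases, we obtain $\rho\le0.45$ and
\begin{equation}\label{res1}
\BR(B_s\to e^+e^-)\le1.8\times10^{-9},\qquad\BR(B_d\to e^+e^-)\le4.8\times10^{-11}.
\end{equation}
For $r\le1$ and real couplings,
\begin{equation}\label{res2}
\BR(B_s\to e^+e^-)\le1.1\times10^{-9},\qquad\BR(B_d\to e^+e^-)\le3.0\times10^{-11}.
\end{equation}
In the real case, Eq.~(\ref{main}) remains stronger than the direct $B_s$ limit up to $r=2.8$.

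These bounds use no measurement of a rare $B$ decay. The muon coupling entered only through the denominator of Eq.~(\ref{master}), so they also hold if the new scalar interaction couples to electrons alone.

The argument can be read in reverse. For real couplings with $r\le1$, the value $1.4\times10^{-8}$ in Eq.~(\ref{old}) would require $|a|>1.3$ and hence $|\delta_K|>4\%$. The measured value is $(0.44\pm0.37)\%$.

\subsection{Minimal Flavour Violation}

With MFV there is a further bound, valid for any $r$, any $\Cten$ and any phases. For $z'=0$, Eq.~(\ref{map}) gives
\begin{equation}
|\hat P|^2+|\hat S|^2=(1+\xi^2)|z|^2,\qquad\hat P^2-\hat S^2=(1-\xi^2)|z|^2,\qquad|\hat S|\ge\xi|z|.
\end{equation}
It follows from Eqs.~(\ref{norm}) and (\ref{equiv}) that
\begin{equation}
\|(-\hat P,\hat S)\|^2\le(1+w)|z|^2,\qquad\Rb_{\mu\mu}\ge\kappa|\hat S|^2\ge w|z|^2.
\end{equation}
The vector in Eq.~(\ref{rho}) is the convex combination $\epsilon\,(P_{\mu\mu},S_{\mu\mu})+(1-\epsilon)(-\hat P,\hat S)$. Both vectors in this combination have squared norm at most $(1+1/w)\Rb_{\mu\mu}$. Therefore
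\begin{equation}\label{ceiling}
\Rem\le1+\frac1w=2.22\pm0.01,
\end{equation}
in place of $4.8$. With Eq.~(\ref{Rmu}), we get $\BR(B_s\to e^+e^-)\le9.4\times10^{-9}$. Likewise, $|z|^2\le\Rb_{\mu\mu}/w$ gives $\BR(B_d\to e^+e^-)\le3.0\times10^{-10}$.

\subsection{New Physics Benchmark Scenario}

In the benchmark of Subsection~\ref{sec:bench} we have $\rho=(z-\epsilon)^2+wz^2$. On branch (I), $\rho\le0.050$ and $\Rem\le0.07$. On branch (II), $\Rem$ lies between $2.1$ and the ceiling (\ref{ceiling}). The continuous range (\ref{old}) thus splits into two regions:
\begin{align}
{\rm (I)}\quad&\BR(B_s\to e^+e^-)\le2.0\times10^{-10},\label{res3}\\
{\rm (II)}\quad&5.6\times10^{-9}\le\BR(B_s\to e^+e^-)\le9.4\times10^{-9}.
\end{align}
On branch (I) we also find $\BR(B_d\to e^+e^-)\le5.8\times10^{-12}$. Under the condition (\ref{window}), only this branch remains. The bound (\ref{res3}) is 70 times lower than Eq.~(\ref{old}) and 56 times lower than Eq.~(\ref{direct}).

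Branch (II) also shows why a condition on $r$ is needed. Take $a=z'=0$ and $z=1$, so that the NP couples only to the doublet containing the top quark. Then $\delta_K$, $\delta_\pi$ and $C_{eN}$ vanish, while $\Rb_{\mu\mu}=0.82$ and $\BR(B_s\to e^+e^-)\approx6.6\times10^{-9}$. None of the data used here exclude this point. For the same reason, we do not exclude the model of Ref.~\cite{BPT}, whose $b$--$s$ coupling is a free parameter. Improving the direct limit by a factor of two would, however, cover all of branch (II).

\section{\boldmath The Decay $B^0_s\to\tau^+\tau^-$}\label{sec:tau}
\subsection{A Sum Rule for the Three Lepton Flavours}

We again assume only lepton universality, and now keep all the $\beta_\ell$. The norm (\ref{norm}) has no term mixing $P$ and $S$, so Eq.~(\ref{PS}) gives
\begin{equation}
m_\ell^2\,\Rb_{\ell\ell}=\|(m_\ell\,\Cten-m_\mu\hat P,0)\|^2+m_\mu^2\Bigl(1-\frac{4m_\ell^2}{M_{B_s}^2}\Bigr)\|(0,\hat S)\|^2.
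\end{equation}
This is a quadratic polynomial in $m_\ell$. Its leading coefficient equals its second divided difference at the three lepton masses:
\begin{equation}\label{sumrule}
\sum_{\ell=e,\mu,\tau}\frac{m_\ell^2\,\Rb_{\ell\ell}}{\prod_{\ell'\ne\ell}(m_\ell-m_{\ell'})}=\Rb_{10}-\Delta,\qquad
\Delta\equiv\frac{4m_\mu^2}{M_{B_s}^2}\|(0,\hat S)\|^2.
\end{equation}
Since $\beta_\mu^2\|(0,\hat S)\|^2\le\Rb_{\mu\mu}$, we have $0\le\Delta\le0.0016\,\Rb_{\mu\mu}$. Up to this small remainder, all (pseudo)-scalar coefficients and their phases have cancelled. The same derivation applies to $B_d$. Numerically,
\begin{equation}\label{sumnum}
\Rb_{\tau\tau}=0.9403\,(\Rb_{10}-\Delta)+0.0597\,\Rb_{\mu\mu}-0.0562\,\rho.
\end{equation}
At fixed $\Rb_{10}$ and $\Rb_{\mu\mu}$, an enhancement of the electron mode is thus accompanied by a definite depletion of the tau mode.

\subsection{Constraints on New Physics}

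For $\Rb_{10}=1$ and $r\le1$, we insert Eq.~(\ref{Rmu}) and $0\le\rho\le0.45$ into Eq.~(\ref{sumnum}). For arbitrary (pseudo)-scalar phases, this gives
\begin{equation}
0.95\le\Rb_{\tau\tau}\le1.01,
\end{equation}
compared with the range $0.8$--$1.0$ found for real coefficients in Ref.~\cite{FJT}.

\section{Conclusions}\label{sec:concl}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Assumptions & $B_s\to e^+e^-$ & $B_d\to e^+e^-$\\ \hline\hline
Real couplings, $\Cten=1$ \cite{FJT} & $1.4\times10^{-8}$ & $4.0\times10^{-10}$\\
Direct search \cite{LHCbee} & $1.12\times10^{-8}$ & $3.0\times10^{-9}$\\ \hline
MFV, any $r$, any phases & $9.4\times10^{-9}$ & $3.0\times10^{-10}$\\
$r\le1$, any phases & $1.8\times10^{-9}$ & $4.8\times10^{-11}$\\
$r\le1$, real couplings & $1.1\times10^{-9}$ & $3.0\times10^{-11}$\\
MFV, real, $\Cten=1$, $-10<z/a<2.6$ & $2.0\times10^{-10}$ & $5.8\times10^{-12}$\\ \hline
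\end{tabular}
\caption{Upper bounds on the branching ratios. The last four rows are derived here, in the framework of Subsection~\ref{sec:scen}.}\label{tab:res}
\end{table}

A scalar coupling to electrons that lifts the helicity suppression of $B^0_{s,d}\to e^+e^-$ also lifts that of $K\to e\nu$, through its flavour-blind component. We have used this link to narrow the flavour-universal scenario, with the results collected in Table~\ref{tab:res}. EDM data prevent the kaon constraint from being evaded by a CP-violating phase, and $\pi\to e\nu$ prevents its evasion by a sign-reversed amplitude.

The strongest bounds are conditional on the flavour-blind coupling not being suppressed, so they do not replace a direct search. The ceiling (\ref{ceiling}) and the gap between the two benchmark regions rely on MFV but not on this condition. The range (\ref{triangle}) and the sum rule (\ref{sumrule}) need lepton universality only.

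A search for $B^0_s\to e^+e^-$ that reaches $5\times10^{-9}$ would settle whether the upper benchmark region is realized. Within our framework, a signal above $2\times10^{-9}$ would establish $r>1$, and thus NP that singles out the third quark generation. Finally, the bounds (\ref{res1}) and (\ref{res2}) scale approximately with the square of the allowed $|\delta_K|$, so they will tighten quickly with a better measurement of $K\to e\nu$.

\end{document}
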